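\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}

\title[Born-Infeld-Choquard ground states: a short proof]{Ground state solutions to the Born-Infeld-Choquard problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mederski and Zeng on the equation
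\[
-\dv\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right)+\omega u=\big(I_\alpha*|u|^p\big)|u|^{p-2}u\quad\text{in }\RN,\ N\geq3.
\]
It states that minimizing sequences on the Poho\v{z}aev set are compact up to translations and that their limits are classical solutions of least energy. Compactness follows from one truncation of the tail of the sequence. We then prove symmetry before regularity, so that the equation can be integrated explicitly. Neither a profile decomposition nor elliptic regularity theory is used. The same argument covers $\omega=1$ and $\omega=0$ and gives the sign and the radial monotonicity of all ground states.
\end{abstract}

\maketitle

\section{Introduction}

In the electrodynamics of Born and Infeld \cite{BI} the field strength cannot exceed a fixed constant, and a point charge carries finite energy. The electrostatic potential is governed by the operator
\[
\cQ(u)=-\dv\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right),
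\]
which also expresses the mean curvature of a spacelike graph in Lorentz-Minkowski space \cite{BS}. For the equation $\cQ(u)=\rho$ with a given charge, see \cite{BDP}. The equation $\cQ(u)=g(u)$ with a local nonlinearity was studied under symmetry assumptions in \cite{BDD,MP,BIMM}. Bieganowski, Ikoma and Mederski \cite{BIM} found its ground states by minimizing on a Poho\v{z}aev set.

Mederski and Zeng \cite{MZ} carried this method over to the \emph{Born-Infeld-Choquard problem}
\begin{equation}\label{eq}
\begin{cases}
\cQ(u)+\omega u=\big(I_\alpha*|u|^p\big)|u|^{p-2}u&\text{in }\RN,\\
u(x)\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $N\geq3$, $0<\alpha<N$ and $I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$ is the Riesz potential. With $-\Delta$ in place of $\cQ$ this is the Choquard equation \cite{Lieb,MVS}. Our standing assumption is that
\begin{equation}\label{range}
\omega=1\ \text{ and }\ p>\frac{N+\alpha}{N},\qquad\text{or}\qquad\omega=0\ \text{ and }\ p>\frac{N+\alpha}{N-2}.
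\end{equation}

We work in the setting of \cite{MZ}. Let $2^*=\frac{2N}{N-2}$, fix $r>\max\{2^*,N\}$, and let $X_\omega$ be the completion of $\cC_0^\infty(\RN)$ in the norm $(\omega\|u\|_2^2+\|\n u\|_2^2+\|\n u\|_r^2)^{1/2}$. On the convex set
\[
\cD:=\{u\in X_\omega:|\n u|\leq1\text{ a.e.}\}
\]
we consider, with $j(\xi):=1-\sqrt{1-|\xi|^2}$, the functionals
\[
\Psi(u):=\irn j(\n u)\,dx,\quad G(u):=\frac\omega2\|u\|_2^2,\quad F(u):=\frac1{2p}\irn\big(I_\alpha*|u|^p\big)|u|^p\,dx,
\]
where $G\equiv0$ if $\omega=0$. Put $\kappa:=N+\alpha+2p$. The energy and the \emph{Poho\v{z}aev functional} are
\[
\cI:=\Psi+G-F,\qquad\cP:=N\Psi+(N+2)G-\kappa F,
\]
and the \emph{Poho\v{z}aev set} and the \emph{ground state level} are
\[
\cM_\omega:=\{u\in\cD\setminus\{0\}:\cP(u)=0\},\qquad c_\omega:=\inf_{\cM_\omega}\cI.
\]
A \emph{minimizer} is a function $u\in\cM_\omega$ with $\cI(u)=c_\omega$. A \emph{weak solution} is a function $u\in\cD$ such that $|\n u|<1$ a.e., $\n u/\sqrt{1-|\n u|^2}$ is locally integrable, and \eqref{eq} holds in the sense of distributions.

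For $\omega=1$ the following is the main result of \cite{MZ}, Theorem 1.1 there. For $\omega=0$ it is the first part of \cite[Theorem 1.3]{MZ}.

\begin{theorem}\label{main}
Assume \eqref{range}. Then $c_\omega>0$, and every minimizing sequence for $c_\omega$ has a subsequence which, after translations, converges strongly in $X_\omega$ to a minimizer. Every minimizer $u$ is a ground state solution: $u\in\cC^2(\RN)$, $|\n u|<1$ everywhere, $u$ solves \eqref{eq}, and $\cI(u)\leq\cI(w)$ for every nontrivial weak solution $w$.
\end{theorem}

The proof yields \cite[Theorems 1.2 and 1.4]{MZ} along the way.

\begin{theorem}\label{qual}
Assume \eqref{range}. Every minimizer has the form $\pm U(|x-x_0|)$, where $x_0\in\RN$ and $U$ is positive, nonincreasing and tends to zero at infinity.
\end{theorem}

The proof of Theorem \ref{main} in \cite{MZ}, the only one we know of, has three parts. Compactness rests on a vanishing lemma, a nonlocal Br\'ezis-Lieb lemma, a decomposition into possibly infinitely many profiles, and a mountain pass estimate. An abstract lemma with a second order hypothesis then shows that minimizers are critical points in the sense of Szulkin \cite{Szu}. Finally, the regularity theory for $\cQ$ from \cite{BIMM} and Schauder estimates give smoothness and the Poho\v{z}aev identity. We replace these parts as follows.

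\begin{itemize}
\item A minimizing sequence is $1$-Lipschitz, so once it is centered at its maxima it has a nonzero locally uniform limit. We detach the tail by truncating its \emph{values}. Unlike a cutoff function or the subtraction of the limit, this preserves the constraint $|\n u|\leq1$. A single splitting suffices.
\item Criticality follows by comparing two functions at the same scale.
\item Minimizers are radial by rearrangement, and for a radial critical point the derivative is given by an explicit formula. The Poho\v{z}aev identity for arbitrary weak solutions follows from the convexity of $j$, with no regularity at all.
\end{itemize}

Beyond basic real analysis, we use only the Sobolev and Hardy-Littlewood-Sobolev inequalities, two classical rearrangement inequalities, and the strong maximum principle.

Most of the ingredients have precedents. The constraint and the scaling are those of \cite{BIM,MZ}, and the use of the power series of $j$ for strong convergence follows \cite[Lemma 2.2]{BIM}. The splitting is a form of Lions' dichotomy argument \cite{Lions}. The comparison at the same scale is the device by which Szulkin and Weth \cite{SW} differentiate their reduced functional. Symmetry through the strict Riesz inequality goes back to Lieb \cite{Lieb}. For local Born-Infeld problems, the termwise rearrangement of $\Psi$ and the $L^\infty$ bound in Lemma \ref{bounds} appear in \cite{MZ2,MZ3}. That minimizers with a radial charge solve the equation was shown in \cite{BDP}. Convexity was used in place of second derivatives in the Poho\v{z}aev identity for $\cC^1$ solutions in \cite{DMS}, and our treatment of the nonlocal term parallels \cite[Proposition 3.1]{MVS}.

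Section \ref{sec:pre} contains the basic estimates and the Poho\v{z}aev identity, and Section \ref{sec:comp} the compactness argument. Both theorems are proved in Section \ref{sec:ex}. In Section \ref{sec:zero} we deduce the Sobolev-type inequality of \cite{MZ}.

\section{Preliminaries}\label{sec:pre}

The symbol $\lesssim$ denotes an inequality up to a constant depending only on $N,\alpha,p$. Let $q:=2$ if $\omega=1$ and $q:=2^*$ if $\omega=0$. Then \eqref{range} says that
\[
s:=\frac{2Np}{N+\alpha}>q.
\]
By cutting off and mollifying, $\cD$ is the set of $1$-Lipschitz functions $u\in L^q(\RN)$ with $\n u\in L^2(\RN)$. The function $j$ is strictly convex on the closed unit ball, and
\begin{equation}\label{series}
\tfrac12|\xi|^2\leq j(\xi)=\sum_{k\geq1}b_k|\xi|^{2k}\leq|\xi|^2,\qquad\text{with all }b_k>0.
\end{equation}
Since $\kappa>N+2$, both coefficients in
\[
K:=\cI-\frac1\kappa\cP=\Big(1-\frac N\kappa\Big)\Psi+\Big(1-\frac{N+2}\kappa\Big)G
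\]
are positive. Note that $K=\cI$ on $\cM_\omega$. For $\eps\geq0$ we use the truncation
\[
T_\eps u:=\operatorname{sgn}(u)\,(|u|-\eps)_+ .
\]

By the Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL}, convolution with $I_\alpha$ is bounded from $L^{s/p}=L^{2N/(N+\alpha)}$ to its dual $L^{2N/(N-\alpha)}$. As $p>1$, the map $u\mapsto|u|^p$ is of class $\cC^1$ from $L^s$ to $L^{s/p}$. Hence $F\in\cC^1(L^s)$, $F$ is Lipschitz on bounded subsets of $L^s$, and $F(u)\lesssim\|u\|_s^{2p}$. Therefore $\Phi:=F-G$ is of class $\cC^1$ on $L^q\cap L^s$, with
\[
\Phi'(u)v=\irn\rho_uv\,dx,\qquad\rho_u:=\big(I_\alpha*|u|^p\big)|u|^{p-2}u-\omega u.
\]

\begin{lemma}\label{bounds}
Every $u\in\cD$ tends to zero at infinity, $\rho_u$ is continuous, and
\[
\|u\|_\infty^{N+q}\lesssim\|u\|_q^q,\qquad\|u\|_q^2+\|\n u\|_2^2\lesssim K(u).
\]
Moreover, there are $\theta,\beta>0$ such that $1\lesssim\|u\|_\infty^\theta K(u)^\beta$ for all $u\in\cM_\omega$.
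\end{lemma}

\begin{proof}
We have $|u|\geq|u(x)|/2$ on the ball $B$ of center $x$ and radius $|u(x)|/2$, so $|u(x)|^{N+q}\lesssim\int_B|u|^q$. This gives the first bound and then the decay. The second bound follows from \eqref{series} and, for $\omega=0$, Sobolev's inequality. The function $I_\alpha*|u|^p$ is continuous because $I_\alpha\in L^1+L^{2N/(N-\alpha)}$ and $|u|^p\in L^\infty\cap L^{2N/(N+\alpha)}$. Finally, if $u\in\cM_\omega$ and $\theta:=2p(1-q/s)$, then
\[
0<K(u)\lesssim F(u)\lesssim\|u\|_s^{2p}\leq\|u\|_\infty^\theta\|u\|_q^{2pq/s}\lesssim\|u\|_\infty^\theta K(u)^{pq/s},
\]
and $\beta:=\frac{pq}s-1=\frac{q(N+\alpha)}{2N}-1>0$.
\end{proof}

The scaling $S_tu:=t\,u(\cdot/t)$, $t>0$, preserves $\cD$ and multiplies $\Psi$, $G$, $F$ by $t^N$, $t^{N+2}$, $t^\kappa$, respectively.

\begin{lemma}\label{fiber}
Let $u\in\cD\setminus\{0\}$.
\begin{enumerate}
\item[\rm(i)] There is exactly one $t(u)>0$ with $S_{t(u)}u\in\cM_\omega$. It maximizes $t\mapsto\cI(S_tu)$ and depends continuously on $(\Psi(u),G(u),F(u))$.
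\item[\rm(ii)] If $\cP(u)\leq0$ and $K(u)\leq c_\omega$, then $u$ is a minimizer.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
t\frac d{dt}\cI(S_tu)=\cP(S_tu)=t^\kappa\big[N\Psi(u)t^{N-\kappa}+(N+2)G(u)t^{N+2-\kappa}-\kappa F(u)\big].
\]
The bracket decreases strictly from $+\infty$ to $-\kappa F(u)<0$, which proves (i). If $\cP(u)<0$, then $t(u)<1$ and $c_\omega\leq K(S_{t(u)}u)<K(u)$. So in (ii) we must have $u\in\cM_\omega$, and then $\cI(u)=K(u)=c_\omega$.
\end{proof}

\begin{lemma}\label{poho}
Every weak solution $u$ satisfies $\cP(u)=0$.
\end{lemma}

\begin{proof}
Let $Z:=\n j(\n u)=\n u/\sqrt{1-|\n u|^2}$. By mollification, $\irn Z\cdot\n\varphi\,dx=\Phi'(u)\varphi$ for all compactly supported Lipschitz functions $\varphi$. Take $\varphi=T_\eps u$ and let $\eps\to0^+$. Monotone convergence gives
\begin{equation}\label{nehari}
\irn|Z||\n u|\,dx=\irn Z\cdot\n u\,dx=\Phi'(u)u=2pF(u)-2G(u)<\infty.
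\end{equation}

Now let $\eta\in\cC_0^\infty(\RN,\RN)$. For small $|\tau|$ the map $\phi_\tau:=\mathrm{id}+\tau\eta$ is a diffeomorphism. Its inverse is $\mathrm{id}-\tau\eta+O(\tau^2)$ in $\cC^1$ and has Jacobian $J_\tau=1-\tau\dv\eta+O(\tau^2)$. Put $\xi_\tau:=(\n u)\circ\phi_\tau$ and take $\varphi=u\circ\phi_\tau-u$, so that $\n\varphi=\xi_\tau-\n u+\tau D\eta^T\xi_\tau$. Since $|\xi_\tau|\leq1$, convexity gives $Z\cdot(\xi_\tau-\n u)\leq j(\xi_\tau)-j(\n u)$. After a change of variables we obtain
\[
\Phi'(u)(u\circ\phi_\tau-u)\leq\irn j(\n u)(J_\tau-1)\,dx+\tau\irn Z\cdot D\eta^T\xi_\tau\,dx .
\]
As $\tau\to0$, we have $\xi_\tau\to\n u$ boundedly and in measure, and $(u\circ\phi_\tau-u)/\tau\to\eta\cdot\n u$ in $L^q\cap L^s$. Dividing by $\tau$ and letting $\tau\to0$ from both sides, we get
\begin{equation}\label{inner}
\irn\big(Z\cdot D\eta^T\n u-j(\n u)\dv\eta\big)\,dx=\Phi'(u)(\eta\cdot\n u)=\frac d{d\tau}\Big|_{\tau=0}\Phi(u\circ\phi_\tau).
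\end{equation}
By the same change of variables, the right-hand side equals
\[
\frac\omega2\irn u^2\dv\eta\,dx+\frac1{2p}\irn\irn\Theta(x,y)\,I_\alpha(x-y)|u(x)|^p|u(y)|^p\,dx\,dy,
\]
where
\[
\Theta(x,y):=(N-\alpha)\frac{(x-y)\cdot(\eta(x)-\eta(y))}{|x-y|^2}-\dv\eta(x)-\dv\eta(y).
\]
Choose $\eta(x)=\chi(x/R)\,x$, with $\chi\in\cC_0^\infty(\RN)$ equal to $1$ near the origin, and let $R\to\infty$. Then $D\eta\to\mathrm{Id}$ and $\Theta\to-(N+\alpha)$ pointwise and boundedly. By \eqref{nehari} and dominated convergence, \eqref{inner} becomes
\[
2pF(u)-2G(u)-N\Psi(u)=NG(u)-(N+\alpha)F(u),
\]
that is, $\cP(u)=0$.
\end{proof}

\section{Compactness of minimizing sequences}\label{sec:comp}

\begin{proposition}\label{compact}
If $u_n\in\cM_\omega$ and $\cI(u_n)\to c_\omega$, then a subsequence converges in $X_\omega$, after translations, to a minimizer.
\end{proposition}

\begin{proof}
Since $K(u_n)\to c_\omega$, Lemma \ref{bounds} shows that $\|u_n\|_q$, $\|\n u_n\|_2$ and $\|u_n\|_\infty$ are bounded, and that $\|u_n\|_\infty$ stays away from zero. Translate so that $|u_n(0)|=\|u_n\|_\infty$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to some $u\in\cD\setminus\{0\}$. Then also $u_n\rightharpoonup u$ in $L^q$ and $\n u_n\rightharpoonup\n u$ in every $L^{2k}$, $k\geq1$.

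Choose balls $B_n=B(0,R_n)$ with $R_n\to\infty$ so slowly that
\[
\eps_n:=\sup_{B_n}|u_n-u|+\sup_{\RN\setminus B_n}|u|\to0,
\]
and set
\[
v_n:=u\,\mathbf 1_{B_n},\qquad w_n:=(T_{\eps_n}u_n)\,\mathbf 1_{\RN\setminus B_n}.
\]
The $1$-Lipschitz function $T_{\eps_n}u_n$ vanishes on $\partial B_n$, so $w_n\in\cD$. Moreover, $w_n=0$ in $B_n$, while $|w_n|\leq|u_n|$ and $|\n w_n|\leq|\n u_n|$ a.e. Hence $\Psi(u_n)-\Psi(w_n)\geq\int_{B_n}j(\n u_n)\,dx$, and likewise for $G$. Weak lower semicontinuity on each fixed ball yields
\begin{equation}\label{split1}
\Psi(u_n)\geq\Psi(u)+\Psi(w_n)+o(1),\qquad G(u_n)\geq G(u)+G(w_n)+o(1).
\end{equation}
The sequence $u_n-v_n-w_n$ is bounded in $L^q$ and is at most $\eps_n$ in absolute value, so it tends to zero in $L^s$. Since $v_nw_n=0$ and $v_n\to u$ in $L^s$,
\begin{equation}\label{split2}
F(u_n)=F(v_n+w_n)+o(1)=F(u)+F(w_n)+o(1).
\end{equation}
Here the cross term $\irn(I_\alpha*|v_n|^p)|w_n|^p\,dx$ tends to zero because it is at most $\big\|I_\alpha*|u|^p\big\|_{L^{2N/(N-\alpha)}(\RN\setminus B_n)}\|u_n\|_s^p$.

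From \eqref{split1} and \eqref{split2} we get
\[
K(u)+K(w_n)\leq c_\omega+o(1),\qquad\cP(u)+\cP(w_n)\leq o(1).
\]
As $K(u)>0$, the first inequality gives $K(w_n)<c_\omega$ for large $n$. Then $\cP(w_n)\geq0$ by Lemma \ref{fiber}(ii), and the second inequality gives $\cP(u)\leq0$. Since also $K(u)\leq c_\omega$, the function $u$ is a minimizer by Lemma \ref{fiber}(ii).

In particular $K(u_n)\to K(u)$. By \eqref{series}, $K$ is a sum of positive multiples of the weakly lower semicontinuous terms $G$ and $\|\n\cdot\|_{2k}^{2k}$, so each of these terms converges. Hence $\n u_n\to\n u$ in $L^2$ and, if $\omega=1$, $u_n\to u$ in $L^2$. Finally, $\|\n u_n-\n u\|_r^r\leq2^{r-2}\|\n u_n-\n u\|_2^2\to0$.
\end{proof}

\section{Existence and qualitative properties of ground state solutions}\label{sec:ex}

\begin{lemma}\label{critical}
If $u$ is a minimizer, then $\Psi(v)-\Psi(u)\geq\Phi'(u)(v-u)$ for all $v\in\cD$.
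\end{lemma}

\begin{proof}
For small $\tau>0$ let $v_\tau:=u+\tau(v-u)\in\cD\setminus\{0\}$ and $t_\tau:=t(v_\tau)$. By dominated convergence and Lemma \ref{fiber}(i), $t_\tau\to t(u)=1$ as $\tau\to0^+$. The same lemma gives
\[
\cI(S_{t_\tau}v_\tau)\geq c_\omega=\cI(u)\geq\cI(S_{t_\tau}u).
\]
Since $\Psi$ is convex, it follows that
\[
t_\tau^N\,\tau\big(\Psi(v)-\Psi(u)\big)+t_\tau^{N+2}\big(G(v_\tau)-G(u)\big)-t_\tau^\kappa\big(F(v_\tau)-F(u)\big)\geq0.
\]
Divide by $\tau$ and let $\tau\to0^+$.
\end{proof}

Let $f^*$ denote the symmetric decreasing rearrangement of $|f|$. It has the same $L^k$ norms as $f$, and $(|f|^p)^*=(f^*)^p$. We recall two classical inequalities.
\begin{itemize}
\item \emph{P\'olya-Szeg\H{o}} \cite[Chapter 3]{Bae}. If $f$ is Lipschitz and tends to zero at infinity, then $f^*$ is Lipschitz and $\|\n f^*\|_k\leq\|\n f\|_k$ for $1\leq k\leq\infty$.
\item \emph{Riesz, with Lieb's equality case} \cite[Theorems 3.7 and 3.9]{LL}. If $0\leq f\in L^{2N/(N+\alpha)}$, then $\irn(I_\alpha*f)f\,dx\leq\irn(I_\alpha*f^*)f^*\,dx$, with equality only if $f$ is a translate of $f^*$.
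\end{itemize}

\begin{lemma}\label{symmetry}
If $u$ is a minimizer, then so is $u^*$, and $|u|$ is a translate of $u^*$.
\end{lemma}

\begin{proof}
By the two inequalities and \eqref{series}, $u^*\in\cD$ and
\[
\Psi(u^*)\leq\Psi(u),\qquad G(u^*)=G(u),\qquad F(u^*)\geq F(u).
\]
Thus $\cP(u^*)\leq0$ and $K(u^*)\leq c_\omega$, and $u^*$ is a minimizer by Lemma \ref{fiber}(ii). Now $\cP(u^*)=\cP(u)$ forces $F(u^*)=F(u)$, and the equality case applies to $f=|u|^p$.
\end{proof}

\begin{lemma}\label{regular}
A radial minimizer $U$ belongs to $\cC^2(\RN)$, satisfies $|\n U|<1$ everywhere, and solves \eqref{eq}.
\end{lemma}

\begin{proof}
We regard $U$ and the continuous function $\rho:=\rho_U$ as functions of $t=|x|$, and we define
\[
h(t):=t^{1-N}\int_0^t\rho(\sigma)\sigma^{N-1}\,d\sigma,\qquad g:=-\frac h{\sqrt{1+h^2}}.
\]
Then $g(t)$ is the unique minimum point of $\xi\mapsto j(\xi)+h(t)\xi$ on $[-1,1]$. Given $R>0$, let $v\in\cD$ be the radial function with $v'=g$ on $(0,R)$ and $v=U$ on $[R,\infty)$. Lemma \ref{critical} and an integration by parts give
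\[
\int_0^R\Big[\big(j(g)+hg\big)-\big(j(U')+hU'\big)\Big]t^{N-1}\,dt\geq0.
\]
The integrand is negative wherever $U'\neq g$. As $R$ is arbitrary, $U'=g$ a.e.

Both $h(t)/t$ and $h'(t)=\rho(t)-(N-1)h(t)/t$ tend to $\rho(0)/N$ as $t\to0^+$. So $g\in\cC^1([0,\infty))$ and $g(0)=0$, which means that $U\in\cC^2(\RN)$. Finally, $|U'|=|g|<1$ and $U'/\sqrt{1-U'^2}=-h$, whence $\cQ(U)=t^{1-N}(t^{N-1}h)'=\rho$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{qual}]
Proposition \ref{compact} gives the compactness of minimizing sequences and the existence of a minimizer. Let $u$ be any minimizer. Then $c_\omega=K(u)>0$. By Lemmas \ref{symmetry} and \ref{regular}, $U:=u^*$ is a classical solution of \eqref{eq}, and $|u|=U(\cdot-x_0)$ for some $x_0\in\RN$. With $W:=(1-|\n U|^2)^{-1/2}\in\cC^1(\RN)$ we have
\[
-\dv(W\n U)+\omega U\geq0,\qquad U\geq0,\qquad U\not\equiv0,
\]
so $U>0$ by the strong maximum principle \cite[Theorem 3.5]{GT}. Thus the continuous function $u$ has no zeros, and $u=\pm U(\cdot-x_0)$. This proves Theorem \ref{qual} and shows that $u$ is a classical solution with $|\n u|<1$. Any nontrivial weak solution $w$ lies in $\cM_\omega$ by Lemma \ref{poho}, so $\cI(w)\geq c_\omega=\cI(u)$.
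\end{proof}

\section{Zero mass case and Sobolev-type inequality}\label{sec:zero}

The rest of \cite[Theorem 1.3]{MZ} follows by scaling, as in that paper.

\begin{corollary}
Let $\omega=0$ and $p>\frac{N+\alpha}{N-2}$. For every $u\in\cD\setminus\{0\}$,
\[
\Psi(u)\geq\kappa\left(\frac{c_0}{\alpha+2p}\right)^{\frac{\alpha+2p}\kappa}\left(\frac1{2Np}\irn\big(I_\alpha*|u|^p\big)|u|^p\,dx\right)^{\frac N\kappa}.
\]
Equality holds if and only if $u=S_tv$ for some $t>0$ and some minimizer $v$.
\end{corollary}

\begin{proof}
Here $t(u)^{\alpha+2p}=N\Psi(u)/(\kappa F(u))$. With this value, the assertion is a rewriting of $c_0\leq K(S_{t(u)}u)=\frac{\alpha+2p}\kappa\,t(u)^N\Psi(u)$, where equality means that $S_{t(u)}u$ is a minimizer.
\end{proof}

In the statement of \cite[Theorem 1.3]{MZ} the exponent of $c_0$ is printed as $(N+2p)/\kappa$. The computation gives $(\alpha+2p)/\kappa$.

\end{document}
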